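\documentclass{amsart}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\oo}{\mathfrak{o}}
\DeclareMathOperator{\nrm}{nrm}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem{alg}{Algorithm}[section]
\newtheorem{problem}{Open Problem}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Elementary Matrices over Affine Varieties]{Generating Special Linear Groups over Affine Varieties by Elementary Matrices}
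\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the coordinate ring of a geometrically integral affine variety of positive dimension over a field of characteristic zero. We show that the elementary matrices generate an infinite-index, non-normal subgroup of $SL(2,R)$ unless the variety is a smooth curve of genus zero. Over local fields and finitely generated fields, we determine exactly which birational classes contain a variety for which they generate the whole group. Besides the line, the answer includes a family of conics without rational points. These give principal ideal domains, finitely generated over $\RR$ or $\QQ$, which are not Euclidean but over which every invertible matrix is a product of elementary ones. The positive results come from generating a quaternion algebra by its subfields, and the negative ones from reducing the variety at a valuation.
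\end{abstract}

\maketitle

\section{Introduction:}\label{section: introduction}

When a ring $R$ has a Euclidean algorithm, $SL(2,R)$ is generated by elementary matrices. In many natural families of rings the converse holds as well. Sheydvasser \cite{Sheydvasser} proved a strong form of it for orders in imaginary quadratic fields and in definite, rational quaternion algebras: either one can divide coprime pairs with remainder, or the elementary matrices generate a subgroup of infinite index which is not normal. For principal ideal domains, Cossu, Zanardo, and Zannier \cite{CZZ} proposed the following, and verified it for a class of affine curves.

\begin{conjecture}\label{conjecture: CZZ}
If $R$ is a principal ideal domain which is not Euclidean, then some invertible matrix over $R$ is not a product of elementary matrices.
\end{conjecture}

\begin{remark}
Some restriction on $R$ is needed. Using nonstandard arithmetic, Glivick\'y and \v{S}aroch \cite{GS} constructed principal ideal domains between $\ZZ[x]$ and $\QQ[x]$ over which elementary matrices generate, but which have no integer-valued Euclidean function. Their rings are not finitely generated over $\ZZ$ or over a field, so they leave open the geometric setting studied in \cite{CZZ}.
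\end{remark}

We show that the conjecture fails for affine curves, and we find exactly which function fields are responsible. A \emph{model} of a function field $K/k$ is a finitely generated $k$-algebra $R$ with fraction field $K$. We write $\Gamma = SL(2,R)$, and $\EE$ for the subgroup generated by the triangular matrices in $\Gamma$.

\begin{theorem}\label{thm: main theorem}
Let $k$ be a local field or a finitely generated field, of characteristic zero. Every function field $K$ over $k$ belongs to precisely one of three classes.
\begin{enumerate}
\item $K \cong k(t)$. All sufficiently large models are Euclidean, and have $\Gamma = \EE$.
\item $K$ is the function field of the conic of a quaternion division algebra $H$, where either $k$ is local, or $k$ is a number field and $H$ splits at every real place. All sufficiently large models are principal ideal domains with $\Gamma = \EE$. No model is Euclidean, or even semi-Euclidean.
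\item $K$ is of neither kind. For every model, $\EE$ is an infinite-index, non-normal subgroup of $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{table}
\centering
\begin{tabular}{l|c}
ground field $k$ & conics without rational points that occur \\ \hline
local field & all \\
number field & those with points at every real place \\
finitely generated, transcendental over $\QQ$ & none
\end{tabular}
\medskip
\caption{The function fields other than $k(t)$ which have a model with $\Gamma = \EE$.}
\label{tab: conics}
\end{table}

\begin{remark}
``Sufficiently large'' means containing one fixed model. The other terms are defined in Section \ref{section: basic definitions}, and the second class is summarized in Table \ref{tab: conics}. Over a principal ideal domain with $\Gamma = \EE$, every invertible matrix of every size is a product of elementary matrices, because its columns can be cleared two entries at a time.
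\end{remark}

Most of the third case is valid over an arbitrary ground field of characteristic zero.

\begin{theorem}\label{thm: slightness}
Let $k$ be any field of characteristic zero, and let $R$ be a model of a function field over $k$. Then $\EE$ is an infinite-index, non-normal subgroup of $\Gamma$, unless $\Spec R$ is a smooth curve of genus zero. If $k$ is finitely generated and transcendental over $\QQ$, the same conclusion holds unless $R$ is Euclidean.
\end{theorem}

The rings in the second case can be written down explicitly, and over $\RR$ we can list all of them.

\begin{theorem}\label{thm: examples}
\leavevmode
\begin{enumerate}
\item The ring $\RR[x,y,y^{-1}]/(x^2 + y^2 + 1)$ is a principal ideal domain with $\Gamma = \EE$. It is $2$-stage Euclidean for a multiplicative norm, but it is not semi-Euclidean for any stathm.
\item The ring $\QQ[x,y,y^{-1},(x + y + 3)^{-1}]/(x^2 + y^2 - 3)$ is a principal ideal domain with $\Gamma = \EE$, but it is not semi-Euclidean for any stathm.
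\item A model $R$ of a function field over $\RR$ has $\Gamma = \EE$ if and only if $\Spec R$ is an open subset of the affine line, or is the conic $X^2 + Y^2 + Z^2 = 0$ with at least two closed points removed.
\end{enumerate}
\end{theorem}

The problem of deciding when $\Gamma = \EE$ goes back to Cohn \cite{Cohn}. The results closest to ours are these.
\begin{itemize}
\item For rings of $S$-integers with infinitely many units, $\Gamma = \EE$ \cite{Vaserstein}. Every global field has a Euclidean ring of $S$-integers \cite{OMeara}. So neither the second nor the third case of Theorem \ref{thm: main theorem} has a counterpart among global fields.
\item For imaginary quadratic orders, either $\Gamma = \EE$ or $\EE$ has infinite index and is not normal \cite{Cohn,Nica}. Nica called this behavior ``unreasonable slightness,'' and \cite{Sheydvasser} extends it to quaternion orders.
\item Samuel \cite{Samuel} and Brown \cite{Brown} studied which affine curves have Euclidean coordinate rings. The curves treated in \cite{CZZ} have a single closed point at infinity, which allows the use of a degree function.
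\item Following Bachmuth and Mochizuki \cite{BM} and Chu \cite{Chu}, Abramenko \cite{Abramenko1} showed that $\Gamma \neq \EE$ for $R = R_0[1/\pi]$ when $\pi$ is a prime element of a noetherian domain $R_0$ and $R_0/\pi R_0$ is not a principal ideal domain. This has recently been applied to $k[s^{\pm 1},t^{\pm 1}]$, by Ionin and Semidetnov \cite{IS} when $k$ has a discrete valuation, and by Abramenko \cite{Abramenko2} whenever $k$ is not algebraic over a finite field.
\end{itemize}

The new mechanism is described in Section \ref{section: conics}. A quaternion algebra $H$ splits over the coordinate ring of its affine conic, so $H^\times$ sits inside $GL(2,R)$, and it supplies exactly the steps that the Euclidean algorithm is missing. Removing a point of degree two from the conic makes one maximal subfield of $H$ elementary. It is therefore enough to generate $H^\times$ by finitely many subfields. Over $\RR$ this is done by Euler angles, and in our example over $\QQ$ the key is the hyperbolic $(2,4,6)$ triangle group.

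Section \ref{section: reduction} proves the negative results. It gives a form of Abramenko's obstruction for arbitrary valuations, and then constructs valuations to which it applies. Over number fields and $p$-adic fields our classification is birational only: we do not decide every individual curve of genus zero. That question and some related ones are discussed in Section \ref{section: open questions}.

\section{Basic Definitions:}\label{section: basic definitions}

The field $k$ always has characteristic zero. By a \emph{function field} over $k$ we mean a finitely generated extension $K \neq k$ in which $k$ is algebraically closed. Its models are thus geometrically integral and of positive dimension. They need not be normal.

As in \cite{Sheydvasser}, all invertible triangular matrices count as elementary. For a commutative ring $R$, let $GE(2,R)$ be the subgroup of $GL(2,R)$ that they generate. A diagonal matrix of determinant $1$ is a product of unipotent triangular matrices. Hence $\EE$ is generated by the unipotent triangular matrices, and $\EE = GE(2,R) \cap \Gamma$. In particular, $\Gamma = \EE$ if and only if $GL(2,R) = GE(2,R)$. Two row operations prove the following.

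\begin{lemma}\label{lemma: unit entry}
A matrix in $GL(2,R)$ whose lower left entry is zero or a unit lies in $GE(2,R)$. In particular, $GL(2,k) \subset GE(2,R)$ if $R$ is a $k$-algebra.
\end{lemma}

For brevity, we say that $\EE$ is \emph{slight} if it has infinite index in $\Gamma$ and is not normal.

\begin{definition}
A domain $R$ is \emph{Euclidean} if there is a function $\Phi$ from $R$ to a well-ordered set, called a \emph{stathm}, such that for all $\alpha,\beta \in R$ with $\beta \neq 0$, some $q \in R$ satisfies $\Phi(\alpha - q\beta) < \Phi(\beta)$. It is \emph{semi-Euclidean} \cite{Sheydvasser} if this is required only when $\alpha R + \beta R = R$. It is \emph{$2$-stage Euclidean} \cite{Cooke} if for all $\alpha,\beta \in R$ with $\beta \neq 0$ there are $q_1,q_2 \in R$ such that one of
\begin{align*}
r_1 = \alpha - q_1\beta, \qquad r_2 = \beta - q_2r_1
\end{align*}
has smaller stathm than $\beta$.
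\end{definition}

Each of these conditions implies that $\Gamma = \EE$, by repeatedly dividing the entries of a column.

We recall the standard facts about a smooth, projective, geometrically integral curve $C$ of genus zero. If $C$ has a divisor of odd degree, then $C \cong \PP^1$; this always happens over a finite field. Otherwise, over $k$, it is the conic $X^2 - aY^2 = bZ^2$ of a quaternion division algebra
\begin{align*}
H = \left(\frac{a,b}{k}\right), \qquad i^2 = a, \quad j^2 = b, \quad ij = -ji,
\end{align*}
and $C$ has a point over an extension of $k$ if and only if that extension splits $H$. The smooth models of $k(C)$ are the rings $k[C \setminus S]$ of functions regular outside a finite, non-empty set $S$ of closed points. Let $e(S)$ be the greatest common divisor of the degrees of these points. If $C \cong \PP^1$, over any field, then the class group of $C \setminus S$ is $\ZZ/e(S)\ZZ$.

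The next two lemmas are classical in substance; compare \cite{Samuel} and \cite{Motzkin}.

\begin{lemma}\label{lemma: Euclidean}
If $C$ has genus zero and $e(S) = 1$, then $R = k[C \setminus S]$ is Euclidean.
\end{lemma}

\begin{proof}
Put $\Phi(0) = -1$ and $\Phi(r) = \dim_k R/rR = -\sum_{P \in S} v_P(r)\deg P$ for $r \neq 0$. Choose a divisor $D = \sum_{P \in S} n_PP$ of degree $-1$. The first cohomology of $D$ vanishes, so for any $\alpha$ and $\beta \neq 0$ there is $q \in R$ with $v_P(\alpha/\beta - q) \geq -n_P$ for all $P \in S$. Then $\Phi(\alpha - q\beta) \leq \Phi(\beta) - 1$.
\end{proof}

\begin{lemma}\label{lemma: not semi-Euclidean}
Let $k$ be a local field or a number field, and let $C$ be a conic with $C(k) = \emptyset$. Then $R = k[C \setminus S]$ is not semi-Euclidean.
\end{lemma}

\begin{proof}
Suppose that it is, and let $\beta$ have least stathm among the non-zero non-units. If $\alpha$ is coprime to $\beta$, then its remainder is non-zero and has smaller stathm, so it is a unit. Thus $R^\times$ surjects onto $(R/\beta R)^\times$, and hence onto $F^\times$, where $F$ is a residue field of the Artinian ring $R/\beta R$. The group $R^\times/k^\times$ embeds in the group of divisors supported on $S$. So $F^\times/k^\times$ is finitely generated.

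However, $F \neq k$ because $C(k) = \emptyset$. If $k$ is local, then $F^\times/k^\times$ is uncountable. If $k$ is a number field, then infinitely many of its primes split completely in $F$. For each one, the difference of two valuations above it is a non-zero homomorphism $F^\times/k^\times \rightarrow \ZZ$, and all but finitely many of these vanish on any given finitely generated subgroup. Both cases are contradictory.
\end{proof}

\section{Conics and Quaternion Algebras:}\label{section: conics}

Fix a quaternion division algebra $H = \left(\frac{a,b}{k}\right)$, with conic $C$ and function field $K = k(C)$. Removing the closed point $Z = 0$ gives the model
\begin{align*}
A = k[x,y]/(x^2 - ay^2 - b).
\end{align*}
Let $L = k(i)$ and $M = A \otimes_k L$. We identify $\alpha + \beta i \in M$ with the column $(\alpha,\beta)^T \in A^2$, and we write a bar for the $A$-linear involution of $M$ sending $i$ to $-i$. The element $z = x + yi$ satisfies $z\overline{z} = b$, so $M$ is the Laurent polynomial ring $L[z,z^{-1}]$.

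Let $L$ act on $M$ by multiplication, and put $j \cdot w = z\overline{w}$. Then $j \cdot (j \cdot w) = bw$ and $j \cdot (iw) = -i(j \cdot w)$, so we obtain an $A$-linear action of $H$. In matrices, it is
\begin{align*}
i \mapsto \begin{pmatrix} 0 & a \\ 1 & 0 \end{pmatrix}, \qquad
j \mapsto \begin{pmatrix} x & -ay \\ y & -x \end{pmatrix}, \qquad
ij \mapsto \begin{pmatrix} ay & -ax \\ x & -ay \end{pmatrix}.
\end{align*}
In this way we regard $H^\times$ as a subgroup of $GL(2,A)$. The lower left entry of $\theta = t + ri + sj + uij$ is
\begin{align*}
\ell(\theta) = r + sy + ux,
\end{align*}
which is non-zero if $\theta \notin k$.

For $n \geq 0$, define
\begin{align*}
M_n = \bigoplus_{-n \leq m \leq n} Lz^m, \qquad N_n = \bigoplus_{-n < m \leq n} Lz^m,
\end{align*}
so that $0 = N_0 \subsetneq M_0 \subsetneq N_1 \subsetneq M_1 \subsetneq \cdots$. For non-zero $\alpha \in A$, let $\deg \alpha$ be the least $n$ with $\alpha \in M_n$, and put $\deg 0 = -\infty$. Let $\alpha_n \in L$ be the coefficient of $z^n$ in $\alpha$. Since $\overline{\alpha} = \alpha$, we have
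\begin{align}\label{eq: expansion}
\alpha = \alpha_0 + \sum_{n \geq 1} \left(\alpha_nz^n + \overline{\alpha_n}\,\overline{z}^n\right), \qquad \alpha_0 \in k.
\end{align}
It follows that $\deg$ is additive on products, and that $\dim_k A/\alpha A = \dim_L M/\alpha M = 2\deg\alpha$ for $\alpha \neq 0$. Also, $\alpha + \beta i$ lies in $M_n$ if and only if both $\alpha$ and $\beta$ have degree at most $n$.

\begin{lemma}\label{lemma: two moves}
\leavevmode
\begin{enumerate}
\item If $\alpha,\beta \in A$ are non-zero and $\deg\alpha > \deg\beta$, then $\deg(\alpha - q\beta) < \deg\alpha$ for some $q \in A$.
\item If $w = \alpha + \beta i \in M_n$ and $\alpha_n,\beta_n$ are linearly independent over $k$, then $n \geq 1$, and $\theta gw \in M_{n-1}$ for some $g \in GL(2,k)$ and $\theta \in H^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $n = \deg\alpha$ and $m = \deg\beta$, and take $q = cz^{n-m} + \overline{c}\,\overline{z}^{n-m}$ with $c = \alpha_n/\beta_m$.

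For (2), we have $n \geq 1$ because $\alpha_0,\beta_0 \in k$. After applying an element $g$ of $GL(2,k)$, we may assume that $(\alpha_n,\beta_n) = (i,1)$. By \eqref{eq: expansion}, the coefficient of $\overline{z}^n$ in $w$ is now $\overline{i} + i = 0$, so $w \in N_n$. The formula
\begin{align*}
j \cdot cz^m = \overline{c}\,b^mz^{1-m} \qquad (c \in L)
\end{align*}
shows that $N_n$ and $N_{n-1}$ are stable under $H$. Their quotient has dimension $4$ over $k$, so it is a line over the division algebra $H$. Hence $H^\times$ acts transitively on its non-zero elements, and can move any element into the non-zero subspace $M_{n-1}/N_{n-1}$.
\end{proof}

\begin{alg}\label{alg: reduction}
Given a column $w = (\alpha,\beta)^T \in A^2$, this algorithm finds a product $\gamma$ of elements of $GE(2,A)$ and $H^\times$ such that the second entry of $\gamma w$ is zero. As long as $\beta \neq 0$, let $n = \max(\deg\alpha,\deg\beta)$ and perform one of two steps.
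\begin{enumerate}
\item If $\alpha_n,\beta_n$ are dependent over $k$, apply an element of $GL(2,k)$ which makes $\beta_n = 0$. If $\beta$ is still non-zero, replace $\alpha$ by $\alpha - q\beta$ as in Lemma \ref{lemma: two moves}(1).
\item If $\alpha_n,\beta_n$ are independent over $k$, replace $w$ by $\theta gw$ as in Lemma \ref{lemma: two moves}(2).
\end{enumerate}
\end{alg}

\begin{proof}[Proof of Correctness]
The group $GL(2,k)$ preserves each $M_n$. So in the first step, once $\beta_n = 0$, we have $\deg\beta < n = \deg\alpha$, and the lemma applies if $\beta \neq 0$. Each step either makes $\beta$ zero or lowers the non-negative integer $n$.
\end{proof}

\begin{remark}
One can read the algorithm as moving vertices of the Bruhat--Tits tree at the point $Z = 0$ into a fundamental domain, with $H^\times$ as one of the vertex stabilizers. Such domains are studied in \cite[Chapter II, \S 2]{Serre}. The point here is that $H^\times$ can become elementary when further points are removed.
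\end{remark}

\begin{theorem}\label{thm: subfields}
Suppose that $H^\times$ is generated by the groups $k(\theta_1)^\times,\ldots,k(\theta_m)^\times$, where $\theta_1,\ldots,\theta_m \in H \setminus k$. Then every ring $R$ with
\begin{align*}
A\left[\ell(\theta_1)^{-1},\ldots,\ell(\theta_m)^{-1}\right] \subset R \subset K
\end{align*}
is a principal ideal domain with $\Gamma = \EE$.
\end{theorem}

\begin{proof}
The group $GL(2,A)$ preserves the ideal generated by the entries of a column. By Algorithm \ref{alg: reduction}, every ideal of $A$ with two generators is therefore principal. As $A$ is noetherian, it is a principal ideal domain. Every ring between $A$ and $K$ is then a localization of $A$, and so is a principal ideal domain too.

An element $t + t'\theta_n$ of $k(\theta_n)^\times$ has lower left entry $t'\ell(\theta_n)$, which is zero or a unit of $R$. By Lemma \ref{lemma: unit entry} and the hypothesis, $H^\times \subset GE(2,R)$.

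Now let $g \in GL(2,R)$. Its first column is a $K$-multiple of a column in $A^2$. Algorithm \ref{alg: reduction} gives $\gamma \in GE(2,R)$ such that $\gamma g$ is upper triangular. Thus $g \in GE(2,R)$.
\end{proof}

We next verify the hypothesis of this theorem, starting with local fields.

\begin{lemma}\label{lemma: local}
If $k$ is a local field, then $H^\times$ is generated by the multiplicative groups of finitely many maximal subfields. If $k = \RR$ and $a = b = -1$, then it is generated by $\RR(i)^\times$ and $\RR(\theta)^\times$ for any $\theta \notin \RR(i)$.
\end{lemma}

\begin{proof}
Let $\theta_1,\theta_2,\theta_3$ be a basis of the pure quaternions. The product map
\begin{align*}
k(\theta_1)^\times \times k(\theta_2)^\times \times k(\theta_3)^\times \rightarrow H^\times
\end{align*}
has surjective differential at the identity. So these three groups generate an open subgroup containing $k^\times$. It has finite index, since $H^\times/k^\times = \PP^3(k)$ is compact. We finish by adding a maximal subfield through a representative of each coset.

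For the second claim, we may assume that $\theta = ri + v$ with $r \in \RR$ and $0 \neq v \in \RR j + \RR ij$. Conjugating by $1 + i$ gives $\theta' = ri + iv$. As $i,\theta,\theta'$ is a basis of the pure quaternions, the subgroup in question is open. It is everything because $H^\times$ is connected.
\end{proof}

Over number fields we adapt the classical factorization of quaternions into elements of prime norm. Write $\nrm$ for the reduced norm.

\begin{lemma}\label{lemma: factorization}
Let $k$ be a number field, and suppose that $H$ splits at every real place. Let $\oo$ be a ring of $T$-integers of $k$, where the finite set $T$ contains the archimedean places and those at which $H$ ramifies. Let $\OO$ be a maximal $\oo$-order of $H$. Suppose that every maximal ideal $\pp$ of $\oo$ is generated by $\nrm(\pi_\pp)$ for some $\pi_\pp \in \OO$. Then $H^\times$ is generated by $k^\times$, $\OO^\times$, and the elements $\pi_\pp$.
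\end{lemma}

\begin{proof}
After scaling, it is enough to factor a non-zero $\theta \in \OO$. We use induction on the number of prime factors of $\nrm(\theta)\oo$, counted with multiplicity. If there are none, then $\theta \in \OO^\times$. Otherwise, let $\pp$ be one of them and write $\pi = \pi_\pp$.

In $\OO/\pp\OO \cong \Mat(2,\oo/\pp)$, both $\theta$ and the conjugate $\pi^* = \nrm(\pi)\pi^{-1}$ are singular. Since $H$ splits at an archimedean place, strong approximation \cite[Chapter III, \S 4]{Vigneras} shows that the elements of $\OO$ of norm $1$ surject onto $SL(2,\oo/\pp)$. So one of them, say $\gamma$, carries the image of $\pi^*$ modulo $\pp$ into the kernel of $\theta$ modulo $\pp$. Then $\theta\gamma\pi^* \in \pp\OO = \nrm(\pi)\OO$, which says that $\theta\gamma\pi^{-1} \in \OO$. The norm of this element has one fewer prime factor.
\end{proof}

\begin{lemma}\label{lemma: global}
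If $k$ is a number field and $H$ splits at every real place, then $H^\times$ is generated by the multiplicative groups of finitely many maximal subfields.
\end{lemma}

\begin{proof}
Each place $v$ at which $H$ ramifies is non-archimedean, so $k_v^\times/(k_v^\times)^2$ has order at least $4$. By weak approximation, there are $d_1,d_2 \in k^\times$ such that none of $d_1$, $d_2$, and $d_3 = d_1d_2$ is a square at any ramified place. Therefore each $k(\sqrt{d_n})$ embeds in $H$ \cite[Chapter III, \S 3]{Vigneras}. Choose $\theta_n \in H$ with $\theta_n^2 = d_n$.

Take $T$ and $\OO$ as in Lemma \ref{lemma: factorization}. By enlarging $T$, we can arrange that $2d_1d_2 \in \oo^\times$, that each $\theta_n$ lies in $\OO$, and that each $\oo[\theta_n]$, which is now the ring of $T$-integers of $k(\theta_n)$, is a principal ideal domain. For each maximal ideal $\pp$ of $\oo$, at least one $d_n$ is a square modulo $\pp$. Then $\pp$ splits in $\oo[\theta_n]$, and a generator of a prime above it serves as $\pi_\pp$.

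Hence $H^\times$ is generated by the three groups $k(\theta_n)^\times$ and by $\OO^\times$. The last is a $T$-arithmetic subgroup of a reductive group, so it is finitely generated \cite[Theorem 5.11]{PR}. We add a maximal subfield through each generator.
\end{proof}

We can now treat the explicit examples. The third part of Theorem \ref{thm: examples} is completed at the end of Section \ref{section: reduction}.

\begin{proof}[Proof of Theorem \ref{thm: examples}(1)]
Take $k = \RR$ and $a = b = -1$, so that the ring is $R = A[y^{-1}]$. We have $\ell(i) = 1$ and $\ell(j) = y$. By Lemma \ref{lemma: local} and Theorem \ref{thm: subfields}, $R$ is a principal ideal domain with $\Gamma = \EE$. By Lemma \ref{lemma: not semi-Euclidean}, it is not semi-Euclidean.

We claim that it is $2$-stage Euclidean for the multiplicative norm given by $\Phi(0) = 0$ and $\Phi(r) = 2^{\dim_\RR R/rR}$. For non-zero $r \in A$ we have $\Phi(r) \leq 4^{\deg r}$, with equality if $r$ is not divisible by the prime element $y$.

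Let $\alpha,\beta \in R$ with $\beta \neq 0$. Multiplying both by a power of $y$, we may assume that $\beta \in A$ and $y \nmid \beta$. Put $n = \deg\beta$. Since $A/\beta A = R/\beta R$, Lemma \ref{lemma: two moves}(1) lets us change $\alpha$ modulo $\beta$ so that $\alpha \in A$ and $\deg\alpha \leq n$. If $\alpha_n \in \RR\beta_n$, then subtracting a real multiple of $\beta$ lowers the degree below $n$, and one stage suffices.

Otherwise, Lemma \ref{lemma: two moves}(2) gives $g$ and $\theta$ with $\theta g(\alpha,\beta)^T \in M_{n-1}$. Write $\theta = ce^{i\phi} + se^{i\psi}j$ with $c,s,\phi,\psi$ real. Then
\begin{align*}
\theta = e^{i(\phi + \psi)/2}\,(c + sj)\,e^{i(\phi - \psi)/2}.
\end{align*}
The left factor preserves $M_{n-1}$ and can be discarded. The right factor is a real matrix and can be absorbed into $g$. So if $(\alpha',\beta')^T = g(\alpha,\beta)^T$, then
\begin{align*}
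\deg\left(sy\alpha' + (c - sx)\beta'\right) < n.
\end{align*}
Every non-trivial real combination of $\alpha$ and $\beta$ has degree $n$, so $s \neq 0$. Dividing by the unit $sy$, we find $q \in R$ with $\Phi(\alpha' - q\beta') < \Phi(\beta)$.

If $\beta' \in \RR\beta$, then $\alpha' - q\beta'$ is a non-zero real constant times some $r_1 = \alpha - q_1\beta$. If not, then $\beta'$ is a non-zero real constant times some $r_1 = \alpha - q_1\beta$ with $q_1 \in \RR$, and $\alpha' \in \RR^\times\beta + \RR r_1$. In that case, $\alpha' - q\beta'$ is a non-zero real constant times some $r_2 = \beta - q_2r_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: examples}(2)]
Take $H = \left(\frac{-1,3}{\QQ}\right)$, which ramifies exactly at $2$ and $3$. Put $\omega = 3i + j + ij$. Then $\omega^2 = -3$, and
\begin{align*}
\ell(i) = 1, \qquad \ell(j) = y, \qquad \ell(\omega) = x + y + 3.
\end{align*}
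By Theorem \ref{thm: subfields} and Lemma \ref{lemma: not semi-Euclidean}, it is enough to show that the group $G$ generated by $\QQ(i)^\times$, $\QQ(j)^\times$, and $\QQ(\omega)^\times$ is all of $H^\times$.

Let $\OO_0$ be a maximal $\ZZ$-order containing $i$ and $j$, and let $\OO = \OO_0[1/6]$. Every prime $p \geq 5$ splits in one of $\QQ(\sqrt{-1})$, $\QQ(\sqrt{3})$, and $\QQ(\sqrt{-3})$, and these fields have class number one. So Lemma \ref{lemma: factorization} applies with every $\pi_p$ in $G$, and we need only show that $\OO^\times \subset G$. The group $\OO^\times$ normalizes $\OO_0$, because the maximal orders at $2$ and $3$ are unique. Since $j \in \OO^\times \cap G$ has negative norm, it suffices to show that $G$ contains the group $N^+$ of elements of positive norm which normalize $\OO_0$.

The elements of $\OO_0$ of norm $1$ act on the hyperbolic plane with covolume $\frac{\pi}{3}(2-1)(3-1)$, and their image has index $4$ in $N^+/\QQ^\times$ \cite[Chapter IV]{Vigneras}. So the Fuchsian group $N^+/\QQ^\times$ has covolume $\pi/6$. It contains $1 + i$ and $3 + \omega$, which have norms $2$ and $12$ and act as rotations through $\pi/2$ and $\pi/3$. Their centers are distinct, since they do not commute. Their product has trace zero, so it is a half-turn.

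Write each of the two rotations as a product of two reflections, one of which is in the line joining the centers. The other two mirrors meet at a right angle. The three mirrors thus bound a triangle, whose angles must be $\pi/2$, $\pi/4$, and $\pi/6$ because their sum is less than $\pi$. The rotations therefore generate the $(2,4,6)$ triangle group. This also has covolume $\pi/6$, so it equals $N^+/\QQ^\times$.
\end{proof}

\section{Reduction at Valuations:}\label{section: reduction}

It remains to show that $\EE$ is slight in all the other cases. The obstruction in the next lemma, and the unipotent matrices that witness it, are those of Abramenko \cite{Abramenko1,Abramenko2}, who works with the tree of a discrete valuation. We need valuations of arbitrary rank, as well as the statements about index and normality, so we give a direct argument.

\begin{lemma}\label{lemma: obstruction}
Let $V \neq k$ be a valuation ring of $k$, with residue field $\kappa$. Let $R_V$ be a $V$-algebra which is free as a $V$-module, and put $R = R_V \otimes_V k$ and $R_\kappa = R_V \otimes_V \kappa$. If $R_\kappa$ is a noetherian domain but not a principal ideal domain, then $\EE$ is slight in $SL(2,R)$.
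\end{lemma}

\begin{proof}
In this proof, a bar denotes reduction to $R_\kappa$. Call a matrix over $R$, of any shape, \emph{primitive} if its entries lie in $R_V$ and its reduction is non-zero. By freeness, every non-zero matrix has a primitive multiple by a scalar in $k^\times$, and this scalar is unique up to $V^\times$.

For $g \in GL(2,R)$, let $W(g)$ be the column space, over the fraction field of $R_\kappa$, of the reduction of a primitive multiple of $g$. Call $g$ \emph{good} if $W(g)$ contains a unimodular vector of $R_\kappa^2$. We claim that every element of $\EE$ is good.

Any unipotent triangular matrix is conjugate into $GL(2,R_V)$ by a diagonal matrix over $k$. As the identity is good, it suffices to show that goodness is preserved under right multiplication by $GL(2,R_V)$ and by diagonal matrices over $k$. The former does not change $W(g)$. For the latter, scale the columns of $g$ separately to get a matrix $g'$ with two primitive columns. For each invertible diagonal matrix $d$ over $k$, the space $W(g'd)$ contains one column of $\overline{g'}$ and lies in the span of both. There are two cases.
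\begin{itemize}
\item If $\det\overline{g'} = 0$, then $W(g'd)$ is the same line for all $d$. So if $g$ is good, then every $g'd$ is good.
\item If $\det\overline{g'} \neq 0$, then $\delta = \det g'$ is a primitive unit of $R$. Choose $\lambda \in k^\times$ with $\lambda\delta^{-1}$ primitive. As $R_\kappa$ is a domain, the product $\lambda = \delta \cdot \lambda\delta^{-1}$ is primitive, so $\lambda \in V^\times$. Thus $g' \in GL(2,R_V)$. Both columns of $\overline{g'}$ are then unimodular, and every $g'd$ is good.
\end{itemize}
This proves the claim.

By hypothesis, there are $\alpha,\beta \in R_V$ such that the ideal $(\overline{\alpha},\overline{\beta})$ of $R_\kappa$ is not principal. In particular, $\overline{\beta} \neq 0$. The line $W_0$ through $(\overline{\alpha},\overline{\beta})^T$ contains no unimodular vector: if $(\overline{\alpha},\overline{\beta})^T$ were $c$ times such a vector, then the ideal would be $cR_\kappa$. For $\lambda \in k$, put
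\begin{align*}
T_\lambda = \begin{pmatrix} 1 + \lambda\alpha\beta & -\lambda\alpha^2 \\ \lambda\beta^2 & 1 - \lambda\alpha\beta \end{pmatrix} \in SL(2,R).
\end{align*}
If $\lambda \notin V$, then $W(T_\lambda) = W_0$, so $T_\lambda \notin \EE$. Since $T_\lambda T_\mu = T_{\lambda + \mu}$ and $k/V$ is infinite, $\EE$ has infinite index.

Finally, take $\lambda \notin V$, and let $(w_1,w_2)^T$ be the first column of $T_\lambda$. Then
\begin{align*}
h = T_\lambda\begin{pmatrix} 1 & 1 \\ 0 & 1 \end{pmatrix}T_\lambda^{-1} = I + \begin{pmatrix} w_1 \\ w_2 \end{pmatrix}\begin{pmatrix} -w_2 & w_1 \end{pmatrix}.
\end{align*}
The vector $\lambda^{-1}(w_1,w_2)$ reduces to $\overline{\beta}(\overline{\alpha},\overline{\beta})$. So $W(h) = W_0$ and $h \notin \EE$, which shows that $\EE$ is not normal.
\end{proof}

To apply the lemma, we spread out a model $R$. There are a finitely generated subring $B \subset k$ and a finitely generated $B$-algebra $R_B$ with $R_B \otimes_B k = R$. By generic freeness and the constructibility theorems of \cite[\S 6.9 and \S\S 8--9]{EGA}, we can enlarge $B$ so that the following hold.
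\begin{enumerate}
\item $R_B$ is a free $B$-module, and its fibers are geometrically integral of dimension $\dim R$.
\item If $R$ is not smooth, then no fiber is smooth.
\item If $R = k[C \setminus S]$ for a smooth projective curve $C$, then $\Spec R_B = C_B \setminus S_B$, where $C_B$ is a smooth projective curve over $B$ extending $C$, and $S_B$ is finite \'etale over $B$.
\end{enumerate}
These properties persist if $B$ is enlarged further. Lemma \ref{lemma: obstruction}, applied to $R_B \otimes_B V$, reduces our task to the following.
\begin{quote}
$(*)$ Find a valuation ring $V$ of $k$ with $B \subset V \neq k$, whose residue field $\kappa$ is such that $R_B \otimes_B \kappa$ is not a principal ideal domain.
\end{quote}
Recall that every local subring of $k$ is dominated by a valuation ring of $k$. For a general $k$ we have no control over the size of $\kappa$, so the obstruction has to survive extension of the residue field.

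\begin{lemma}\label{lemma: geometric}
If $\Spec R$ is not a smooth curve of genus zero, then $\EE$ is slight.
\end{lemma}

\begin{proof}
First, let $\pp$ be any maximal ideal of $B$, and let $V$ dominate $B_\pp$. The field $B/\pp$ is finite, so $V \neq k$. If $\dim R \geq 2$, then $R_B \otimes_B \kappa$ has dimension at least $2$. If $R$ is not smooth, then the fiber over the perfect field $B/\pp$ is not regular, and neither is its faithfully flat extension $R_B \otimes_B \kappa$. In both cases, $(*)$ is achieved.

There remains the case $R = k[C \setminus S]$ with $C$ of positive genus. Let $J$ be the relative Jacobian of $C_B$, and let $P_1,\ldots,P_m$ be the points of $S$ over $\overline{k}$. Choose $Q_0 \in J(\overline{k})$ of order $2$, and choose $Q_n \in J(\overline{k})$ with $2Q_n = [P_n - P_1]$ for $1 \leq n \leq m$. All these points are defined over a finitely generated ring $B'$ with $B[1/2] \subset B' \subset \overline{k}$. There is a homomorphism $B' \rightarrow \FF_p$ for some prime $p$: map $B'$ to a number field by the Nullstellensatz, and reduce modulo a large prime that splits completely.

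Consider the resulting curve over $\FF_p$. As $S_B$ is \'etale, its points at infinity are exactly the reductions of $P_1,\ldots,P_m$, and they are all rational. As $J[2]$ is \'etale over $B'$, the reduction of $Q_0$ has order $2$. So the finite group $J(\FF_p)$ has even order, and it contains a class $c \notin 2J(\FF_p)$. Every divisor of degree zero supported at infinity has its class in $2J(\FF_p)$, so $c$ is not the class of such a divisor.

This remains true over any extension $\kappa$ of $\FF_p$, since $J(\FF_p)$ injects into $J(\kappa)$ and the points at infinity are unchanged. Thus $\Pic(R_B \otimes_B \kappa) \neq 0$. Any $V$ which dominates the localization of $B$ at the kernel of $B \rightarrow \FF_p$ achieves $(*)$.
\end{proof}

In genus zero, the arithmetic of $k$ matters.

\begin{lemma}\label{lemma: Chebotarev}
Let $k$ be a number field and $R = k[C \setminus S]$, with $C$ of genus zero. Suppose that some $\sigma \in \mathrm{Gal}(\overline{k}/k)$ permutes $S(\overline{k})$ in cycles whose lengths have a common divisor greater than $1$. Then $\EE$ is slight. This happens for every $S$ if $C$ has no points at some real place.
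\end{lemma}

\begin{proof}
By the Chebotarev density theorem, infinitely many primes of $k$ have a Frobenius element which acts on $S(\overline{k})$ as $\sigma$ does. All but finitely many of their valuation rings contain $B$; let $V$ be one that does. Over its finite residue field, $C_B$ becomes $\PP^1$, and the degrees of the points at infinity are the cycle lengths of $\sigma$. The class group is therefore non-trivial, which gives $(*)$. For the last claim, take $\sigma$ to be a complex conjugation at the given place. All of its cycles have length $2$.
\end{proof}

\begin{lemma}\label{lemma: Hilbert}
Let $k$ be finitely generated and transcendental over $\QQ$, and let $R = k[C \setminus S]$, with $C$ of genus zero. If $e(S) > 1$, then $\EE$ is slight.
\end{lemma}

\begin{proof}
We look for a specialization which gives $C$ a rational point without splitting any point of $S$. Enlarging $B$, we may assume that it has fraction field $k$, that $B_\QQ = B \otimes \QQ$ is regular, and that $B$ contains an element $t$ transcendental over $\QQ$. We may also assume that $S_B$ is the disjoint union, over $P \in S$, of schemes $\Spec B[X]/(f_P)$, with $f_P$ monic and irreducible over $k$. Each $f_P$ stays irreducible over $K = k(C)$, since $k$ is algebraically closed in $K$.

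Extend $t$ to a transcendence basis $t,u_2,\ldots,u_n$ of $K$ over $\QQ$, and write $K = \QQ(t,u_2,\ldots,u_n)(\xi)$. At least one of $\xi$ and $\xi + t$ is transcendental over $\QQ(u_2,\ldots,u_n)$; call it $u_1$. Then $u = (u_1,\ldots,u_n)$ is a transcendence basis of $K$, and $K = \QQ(u)[t]$. So there is a non-zero $h \in \QQ[u]$ such that the ring
\begin{align*}
B' = \QQ[u,h^{-1}][t]
\end{align*}
is finite \'etale over $\QQ[u,h^{-1}]$ and contains the finitely generated ring $R_B$.

The rings $B'$ and $B'[X]/(f_P)$ are domains, finite \'etale over $\QQ[u,h^{-1}]$. By Hilbert's irreducibility theorem, there is a point of $\QQ^n$ with $h \neq 0$ at which all of their fibers are fields. Let $\varphi: B' \rightarrow F$ be the map onto the fiber of $B'$. The field $F$ is generated over $\QQ$ by $\varphi(t)$, so it is also the residue field of a maximal ideal $\pp$ of $B_\QQ$. The restriction of $\varphi$ to $R_B$ is a rational point of the fiber of $C_B$ over $\pp$, which is thus $\PP^1_F$. Each $f_P$ is irreducible over $F$. Therefore
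\begin{align*}
\Pic(R_B \otimes_B F) \cong \ZZ/e(S)\ZZ \neq 0.
\end{align*}

The local ring of $B_\QQ$ at $\pp$ is regular and of positive dimension. The lexicographic valuation attached to a regular system of parameters dominates it and has residue field $F$. This gives $(*)$.
\end{proof}

We can now assemble the proofs of the theorems in the introduction.

\begin{proof}[Proof of Theorem \ref{thm: slightness}]
The first statement is Lemma \ref{lemma: geometric}. For the second, we may assume that $R = k[C \setminus S]$ with $C$ of genus zero. Lemma \ref{lemma: Euclidean} applies if $e(S) = 1$, and Lemma \ref{lemma: Hilbert} applies otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: examples}(3)]
By Theorem \ref{thm: slightness}, we may assume that $R = \RR[C \setminus S]$ with $C$ of genus zero.

Suppose that $C = \PP^1$. If $S$ has a real point, then $\Spec R$ is open in the affine line and $R$ is Euclidean. If it has none, then $R$ contains a model $\RR[x,y]/(x^2 + y^2 - 1)$, and each element of $\Gamma$ gives a continuous map from the circle $C(\RR)$ to $SL(2,\RR)$. This map is null-homotopic for elements of $\EE$, but not for $\left(\begin{smallmatrix} x & -y \\ y & x \end{smallmatrix}\right)$. So $\Gamma \neq \EE$.

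Otherwise, $C$ is the conic $X^2 + Y^2 + Z^2 = 0$. Its closed points are its intersections with real lines, and $SO(3)$ permutes them transitively. So we may assume that $S$ contains the point $Z = 0$, and hence that $R \supset A$, in the notation of Section \ref{section: conics} with $a = b = -1$. A second point of $S$ is the zero locus of $\ell(\theta)$ for some $\theta \notin \RR(i)$. If there is such a point, then $\Gamma = \EE$ by Lemma \ref{lemma: local} and Theorem \ref{thm: subfields}.

If there is none, then $R = A$, and we use Cohn's criterion \cite[Proposition 7.3]{Cohn}. It says that if $\Gamma = \EE$ for an algebra with a degree function, and $(\alpha,\beta)$ is a row of an invertible matrix with $\deg\alpha = \deg\beta$, then $\deg(\alpha - q\beta) < \deg\alpha$ for some $q$. The first row $(x,y)$ of the matrix of $j$ has no such $q$, so $\Gamma \neq \EE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main theorem}]
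If $K = k(t)$, then every model containing $k[t]$ is a localization of it, and is Euclidean by Lemma \ref{lemma: Euclidean}.

Let $K$ be as in the second case. By Lemma \ref{lemma: local} or Lemma \ref{lemma: global}, Theorem \ref{thm: subfields} applies. So all sufficiently large models are principal ideal domains with $\Gamma = \EE$. A smooth model is not semi-Euclidean by Lemma \ref{lemma: not semi-Euclidean}. A singular model is not semi-Euclidean because $\Gamma \neq \EE$, by Lemma \ref{lemma: geometric}.

Finally, let $K$ be of neither kind, and let $R$ be a model. By Lemma \ref{lemma: geometric}, we may assume that $R = k[C \setminus S]$ with $C$ of genus zero. Then $C$ is the conic of a quaternion division algebra $H$, and $k$ is not local. If $k$ is a number field, then $H$ ramifies at a real place, and Lemma \ref{lemma: Chebotarev} applies. Otherwise Lemma \ref{lemma: Hilbert} applies, because every closed point of $C$ has even degree.
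\end{proof}

\section{Open Questions and Discussion:}\label{section: open questions}

We close with the cases that our methods do not settle.

\begin{problem}
Let $C$ be a curve of genus zero over a number field or a $p$-adic field. For exactly which sets $S$ does $k[C \setminus S]$ have $\Gamma = \EE$?
\end{problem}

\begin{remark}
Over a number field, two points of degree two are never enough. Some Galois element acts non-trivially on both residue fields, and Lemma \ref{lemma: Chebotarev} applies. In this sense, the three points in Theorem \ref{thm: examples}(2) are as few as possible. We do not know whether $\EE$ has finite index whenever the obstruction of that lemma is absent.
\end{remark}

\begin{problem}
Let $H$ be a quaternion division algebra over an arbitrary field of characteristic zero. If the function field of its conic has a model with $\Gamma = \EE$, must $H^\times$ be generated by finitely many maximal subfields?
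\end{problem}

\begin{remark}
Our results show that the answer is yes over local fields and finitely generated fields. A positive answer in general, together with Theorems \ref{thm: slightness} and \ref{thm: subfields}, would say which function fields have such a model over every ground field of characteristic zero.
\end{remark}

\begin{problem}
What replaces Theorem \ref{thm: main theorem} in positive characteristic?
\end{problem}

\begin{remark}
There are two new difficulties. Over an imperfect field, a smooth affine curve need not have a smooth completion. A field algebraic over $\FF_p$ has no non-trivial valuation, so Lemma \ref{lemma: obstruction} gives nothing there.
\end{remark}

\end{document}
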